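\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cl}{Cl}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\gb}{{\mathfrak b}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fL}{{\mathfrak L}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\fQ}{{\mathfrak Q}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title[Sums of like powers in progression]{Superelliptic equations arising from sums of high powers in arithmetic progression}
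\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equation $(x-d)^k+x^k+(x+d)^k=z^n$, with $x$ and $d$ coprime, was solved by Bennett, Patel and Siksek for $d=1$ and $k\in\{5,6\}$, and by Bennett and Koutsianas for $k=5$ and all $d$. We obtain results for arbitrarily large $k$. If $k\ge 5$ is coprime to $6$, we show that there are only finitely many non-trivial solutions, even though $x$, $d$, $z$ and $n\ge 2$ are all allowed to vary. For every $k\ge 5$, we show that the number of solutions with $1\le d\le D$ is bounded by a power of $\log D$. For even $k$ we prove a class number criterion of Kummer type. It gives a proof of the theorem for $k=6$ that avoids modular forms, and extends that theorem to every $d$ that is a power of $5$.
\end{abstract}
\maketitle

\section{Introduction}

By work of Schinzel and Tijdeman \cite{ScTi}, a polynomial over $\Z$ with at least three simple roots represents only finitely many perfect powers. Much less is known about the corresponding problem for a binary form $F$,
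\[
F(x,d)=z^n,\qquad \gcd(x,d)=1.
\]
Darmon and Granville \cite{DG} settled the question of finiteness for each fixed $n$. With $n$ variable, finiteness has been established only for rather special forms, such as the Klein forms of degrees $3$, $4$, $6$ and $12$ treated by Bennett and Dahmen \cite{BD}.

Sums of like powers supply natural test cases. The most studied is
\begin{equation}\label{eqn:main}
(x-d)^k+x^k+(x+d)^k=z^n,\qquad \gcd(x,d)=1,\quad d\ge 1,\quad z\ne 0,\quad n\ge 2,
\end{equation}
in integers $x$, $d$, $z$, $n$. For $d=1$, Cassels \cite{Cassels} dealt with $(k,n)=(3,2)$ and Zhang \cite{Zhang} with $k\le 4$. Bennett, Patel and Siksek \cite{BPS} then proved that there are no solutions with $d=1$ and $k=5$ or $6$. The restriction on $d$ has since been removed for $k=4$ by van Langen \cite{vL}, and for $k=5$ by Bennett and Koutsianas \cite{BK}; see also \cite{DDKT} and the survey \cite{survey}. These papers treat one $k$ at a time, by computations that become impractical as $k$ grows. For $k\ge 7$ we know of no earlier finiteness theorem in which both $d$ and $n$ vary.

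Our first result covers a third of all values of $k$.

\begin{thm}\label{thm:finite}
Let $k\ge 5$ be coprime to $6$. Then equation \eqref{eqn:main} has only finitely many solutions $(x,d,z,n)$. In particular, for all but finitely many $d$ it has no solution with any exponent $n\ge 2$.
\end{thm}

Some exceptions must be allowed, since $(x,d,z,n)=(1,2,3,k)$ is a solution for every odd $k$. Without any condition on $k$, we can still show that the conclusion of \cite{BPS} holds for all $d$ outside a very thin set.

\begin{thm}\label{thm:count}
Let $k\ge 5$. There is a constant $C$, depending only on $k$, such that for every $D\ge 3$ equation \eqref{eqn:main} has at most $(\log D)^C$ solutions $(x,d,z,n)$ with $d\le D$.
\end{thm}

Both theorems extend to longer progressions (see Theorem~\ref{thm:long} and Section~\ref{sec:count}). Neither says anything new about the single value $d=1$, but our third result does. For even $k$, write
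\[
(X-1)^k+X^k+(X+1)^k=G(X^2),
\]
and let $K$ be the field generated by a root of this polynomial. We shall see that $K$ is a CM field. Let $L$ be its maximal real subfield and $h^-=h_K/h_L$ its relative class number. For a prime $\fl$ of $L$, put $\chi(\fl)=1$, $-1$ or $0$ according as $\fl$ is split, inert or ramified in $K$.

\begin{thm}\label{thm:even}
Let $k\ge 4$ be even, and let $(x,d,z,p)$ be a solution to \eqref{eqn:main} with $d$ odd and $p$ prime. Then at least one of the following holds:
\begin{enumerate}
\item[(i)] $p\mid h^-$;
\item[(ii)] $q^2\mid\disc(G)$ for some prime $q\mid z$;
\item[(iii)] $p\mid d$, or $p\mid \Norm(\fl)-\chi(\fl)$ for some prime $\fl$ of $L$ dividing $d$;
\item[(iv)] $p\equiv 7\pmod 8$, and $k$ is not a sum of two powers of $3$.
\end{enumerate}
\end{thm}

Alternative (iii) cannot occur when $d=1$. For $k=6$ the other three cannot occur either, and we obtain the following.

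\begin{thm}\label{thm:six}
Suppose that \eqref{eqn:main} has a solution with $k=6$ and $d$ odd. Then for every prime $p\mid n$ there is a prime $q\mid d$ with $p\le q^2+q+1$. There are no solutions with $k=6$ and $d=5^b$, for any $b\ge 0$.
\end{thm}

The case $d=1$ is \cite[Theorem 2]{BPS}, whose proof involves a space of newforms of dimension $4520$. The only machine computation that we need is the class number of $K$, which we quote from that paper.

The proof of Theorem~\ref{thm:finite} combines two ideas of other authors. One is the use of a Frey--Hellegouarch curve of signature $(p,p,2)$ over a totally real field. This was proposed for $d=1$ at the end of \cite{BPS}, and is in the spirit of Freitas \cite{Freitas}. The other is the observation, made for $k=5$ in \cite{BK}, that $3$ always divides $z$. What we add is a curve, chosen according to the residue of $x/d$ modulo $3$, for which a prime above $3$ drops out of the level for every $k$ coprime to $6$. No information about the resulting newforms is then required. Theorem~\ref{thm:count} rests on linear forms in logarithms and on the explicit uniform Mordell bound in the recent preprint \cite{YYZ}. Theorem~\ref{thm:even} carries over to CM fields of arbitrary degree the argument of Lebesgue \cite{Leb} for $x^2+1=y^n$; compare Patel's criterion \cite{Patel} for quadratic polynomials.

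We expect finiteness for every $k\ge 5$, but we have not proved this. Nor do we determine all the solutions for any $k\ge 7$; Theorem~\ref{thm:finite} is ineffective. The last section describes what stands in the way.

\section{Roots, descent and fixed exponents}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:count} we allow any odd number $r\ge 3$ of terms. Fix $r$ and $k\ge 2$, and put
\[
F(X,Y)=\sum_{|j|\le (r-1)/2}(X+jY)^k,\qquad f(X)=F(X,1).
\]
By a \emph{solution} we mean a solution in integers to
\begin{equation}\label{eqn:gen}
F(x,d)=z^n,\qquad \gcd(x,d)=1,\quad d\ge 1,\quad z\ne 0,\quad n\ge 2 .
\end{equation}
For $r=3$ this is \eqref{eqn:main}. Implied constants depend only on $k$ and $r$.

Every solution has $|z|\ge 2$. Indeed, for even $k$ at least two terms of $F(x,d)$ are positive and none is negative, while for odd $k$ we have $x\neq 0$ and $F(x,d)/x\ge r x^{k-1}$. Hence each pair $(x,d)$ occurs in only finitely many solutions. If it occurs at all, it occurs with $n$ prime.

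The following argument is of a classical type; compare \cite{PSt}.

\begin{lem}\label{lem:roots}
The polynomial $f$ has $k$ distinct roots, all on the imaginary axis.
\end{lem}
\begin{proof}
Let $\sigma$ be the operator $g(X)\mapsto g(X+1/2)$. Then
\[
f=\prod_{\zeta^r=1,\ \zeta\ne 1}(\sigma-\zeta\sigma^{-1})\,X^k .
\]
Suppose that $g$ has degree $k$ and roots $iy_1,\dots,iy_k$, with the $y_j$ real. For real $y$, the quotient $g(iy+1/2)/g(iy-1/2)$ has modulus $1$ and argument
\[
\sum_{j=1}^k\bigl(\pi+2\arctan (2y-2y_j)\bigr),
\]
which increases strictly from $0$ to $2\pi k$. So the quotient takes each value $\zeta\ne 1$ of modulus $1$ exactly $k$ times. Thus $(\sigma-\zeta\sigma^{-1})g$, which has degree $k$, has $k$ distinct roots on the imaginary axis. The lemma follows by induction, starting from $g=X^k$.
\end{proof}

For $r=3$, the polynomial $f$ (if $k$ is even) or $f/X$ (if $k$ is odd) is Eisenstein at $2$. Together with Lemma~\ref{lem:roots}, this confirms for all $k$ the irreducibility and total reality noticed for $k\le 50$ at the end of \cite{BPS}.

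Let $\theta_1,\dots,\theta_k$ be the roots of $f$, and let $M$ be the field they generate. Complex conjugation acts by $\theta_i\mapsto-\theta_i$, so it is central in $\Gal(M/\Q)$. Its fixed field $M^+$ is therefore totally real and Galois over $\Q$, and contains every $\theta_i^2$. Put $\Delta_0=2r\disc(f)$. Primes not dividing $\Delta_0$ are unramified in $M$. Choose a finite set $S$ of primes of $M$, containing those that divide $\Delta_0$, such that the ring $\OO_S$ of $S$-integers is a principal ideal domain.

\begin{lem}\label{lem:descent}
Let $(x,d,z,n)$ be a solution. A prime $\fL\nmid\Delta_0$ of $M$ divides at most one of the numbers $x-\theta_id$, and $n\mid\ord_\fL(x-\theta_id)$ for all $i$. Consequently
\[
x-\theta_id=\eta_i\xi_i^n,\qquad \eta_i\in\OO_S^*,\quad \xi_i\in M^*.
\]
\end{lem}
\begin{proof}
The $\theta_i$ are integral at $\fL$ and distinct modulo $\fL$. If $\fL$ divided two of the numbers $x-\theta_id$, it would divide $d$ and hence $x$. Now use the identity $r\prod_i(x-\theta_id)=z^n$.
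\end{proof}

The next lemma is a special case of \cite[Theorem 1]{DG}. We recall the proof.

\begin{lem}\label{lem:fixed}
Let $k\ge 5$ and let $p$ be prime. There are only finitely many solutions with $n=p$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:descent}, $t=x/d$ lifts to an $M$-point on a curve
\[
\frac{t-\theta_i}{t-\theta_k}=\delta_iy_i^p\qquad(1\le i<k),
\]
where the $\delta_i$ belong to a fixed set of representatives for the finite group $\OO_S^*/\OO_S^{*p}$. Each such curve is a geometrically irreducible cover of the $t$-line of degree $p^{k-1}$, with ramification index $p$ above the $k$ points $\theta_i$ and unramified elsewhere. Its genus $g$ satisfies $2g-2=p^{k-1}(k-2-k/p)>0$, so Faltings' theorem \cite{Faltings} applies.
\end{proof}

\section{The case $\gcd(k,6)=1$: a Frey--Hellegouarch curve}\label{sec:frey}

Theorem~\ref{thm:finite} is the case $r=q=3$ of the following statement.

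\begin{thm}\label{thm:long}
Let $r\ge 3$ be odd and $k\ge 2$. Suppose that there is a prime $q$ with
\[
\ord_q(r)=1,\qquad q\nmid k\qquad\text{and}\qquad k\equiv 1\pmod{q-1}.
\]
Then \eqref{eqn:gen} has only finitely many solutions $(x,d,z,n)$.
\end{thm}

We assume these hypotheses in this section and the next. They imply that $k$ is odd and $k\ge 2q-1\ge 5$; in particular $f(0)=0$. Fix an embedding $M\subset\overline{\Q}_q$, and let $\fq$ be the corresponding prime of $M^+$. Let $(x,d,z,p)$ be a solution with $p$ prime.

\begin{lem}\label{lem:q}
We have $q\nmid d$. There is a root $\theta\in\Z_q^*$ of $f$ such that, with $\tau=\theta^2$, one of the numbers $x$ and $x^2-\tau d^2$ is a $q$-adic unit, while the valuation of the other is a positive multiple of $p$.
\end{lem}
\begin{proof}
We have $F(x,d)\equiv rx^k\pmod{d^2}$. If $q\mid d$, this gives $\ord_q(z^p)=1$, which is absurd. For any $a\in\Z$, the numbers $a+j$ run $r/q$ times through $\F_q$. Hence, modulo $q$,
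\[
f(a)\equiv\frac rq\sum_{b\in\F_q}b^k\equiv 0
\qquad\text{and}\qquad
f'(a)\equiv\frac{kr}{q}\sum_{b\in\F_q}b^{k-1}\equiv-\frac{kr}{q}\not\equiv 0 .
\]
By Hensel's lemma, each residue class of $\Z_q$ contains exactly one root of $f$. If $\theta_0$ is the root in the class of $x/d$, then
\[
0<\ord_q(x-\theta_0d)=\ord_q f(x/d)=p\ord_q(z).
\]
If $q\mid x$, then $\theta_0=0$, and we take for $\theta$ the root congruent to $1$. If $q\nmid x$, we take $\theta=\theta_0$ and note that $x+\theta d\equiv 2x$ is a unit.
\end{proof}

With this $\tau\in M^+$, we attach to the solution the curve
\[
E\;:\;Y^2=X^3+2\tau d\,X^2+\tau x^2X
\]
over $M^+$. It is of the shape used in \cite{BenS} for signature $(p,p,2)$. Its invariants are
\begin{equation}\label{eqn:inv}
c_4=16\tau(4\tau d^2-3x^2),\qquad \Delta=64\tau^3x^4(\tau d^2-x^2).
\end{equation}
Since $x\ne0$ and $\tau<0$, it is an elliptic curve.

\begin{lem}\label{lem:red}
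Let $\fl$ be a prime of $M^+$ with $\fl=\fq$ or $\fl\nmid\Delta_0$. Then the model $E$ is minimal and semistable at $\fl$, and $p\mid\ord_\fl(\Delta)$. At $\fq$ the reduction is multiplicative.
\end{lem}
\begin{proof}
We claim that $2\tau$ is a unit at $\fl$, and that the valuations of $x$ and $x^2-\tau d^2$ are multiples of $p$, at most one of which is positive. For $\fl=\fq$ this is Lemma~\ref{lem:q}. For $\fl\nmid\Delta_0$ it follows from Lemma~\ref{lem:descent}, because $0$, $\theta$ and $-\theta$ are roots of $f$ which remain distinct modulo a prime of $M$ above $\fl$.

Thus the model is integral at $\fl$, and $p\mid\ord_\fl(\Delta)$. If $\fl\mid\Delta$, then $d$ is a unit at $\fl$, and $c_4$ is congruent to $64\tau^2d^2$ or $16\tau^2d^2$ modulo $\fl$. In this case the model is minimal with multiplicative reduction. Finally, $\fq\mid\Delta$ by Lemma~\ref{lem:q}.
\end{proof}

\section{Proof of Theorem~\ref{thm:finite}}

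We use three results in the form given by Freitas and Siksek \cite[Theorems 5, 6 and 7]{FS}. The first is due to Freitas, Le Hung and Siksek \cite{FLS}. The second builds on work of David, Momose and Merel, and the third on work of Fujiwara, Jarvis and Rajaei.

\begin{lem}\label{lem:modular}
Let $R$ be a totally real Galois number field.
\begin{enumerate}
\item[(a)] The non-modular elliptic curves over $R$ have only finitely many $j$-invariants.
\item[(b)] There is a constant $C_R$ such that, if $p>C_R$ is prime and $E/R$ is semistable at all primes above $p$, then the mod $p$ representation $\overline\rho_{E,p}$ is irreducible.
\item[(c)] Let $p\ge 5$ be a prime unramified in $R$. Let $E/R$ be modular of conductor $\cN$, with $\overline\rho_{E,p}$ irreducible. Write $\Delta_\fl$ for its minimal discriminant at $\fl$, and suppose that for all $\fl\mid p$ the curve is semistable at $\fl$ and $p\mid\ord_\fl(\Delta_\fl)$. Let $\cN_p$ be obtained from $\cN$ by removing the primes $\fl$ of multiplicative reduction with $p\mid\ord_\fl(\Delta_\fl)$. Then $\overline\rho_{E,p}\sim\overline\rho_{\ff,\varpi}$ for some Hilbert newform $\ff$ of parallel weight $2$ and level $\cN_p$, and some prime $\varpi\mid p$ of its field of eigenvalues.
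\end{enumerate}
\end{lem}

We now prove Theorem~\ref{thm:long}, taking $R=M^+$. By \eqref{eqn:inv},
\[
j(E)=\frac{64(4\tau-3t^2)^3}{t^4(\tau-t^2)},\qquad t=x/d.
\]
This is a non-constant function of $t$, and there are finitely many choices for $\tau$. By Lemma~\ref{lem:modular}(a), the curve $E$ is modular for all but finitely many pairs $(x,d)$. We discard the exceptional pairs, and show that $p$ is bounded for the rest.

We may suppose that $p>\max(3,C_R)$ and $p\nmid\Delta_0$; in particular $p\ne q$. By Lemma~\ref{lem:red} and Lemma~\ref{lem:modular}(b), all the hypotheses of Lemma~\ref{lem:modular}(c) hold. Moreover, $\cN_p$ is composed of primes dividing $\Delta_0$, and $\fq\nmid\cN_p$. The exponent of a prime $\fl$ in a conductor is at most $2+3\ord_\fl(3)+6\ord_\fl(2)$, by \cite[Theorem IV.10.4]{Sil2}. Hence $\ff$ belongs to a finite set of newforms that depends only on $k$ and $r$.

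Since $E$ has multiplicative reduction at $\fq$ and $\fq\nmid p\cN_p$, comparing traces of Frobenius at $\fq$ gives
\[
a_\fq(\ff)\equiv\pm(\Norm(\fq)+1)\pmod\varpi .
\]
So $p$ divides the norm of the algebraic integer $a_\fq(\ff)^2-(\Norm(\fq)+1)^2$. This number is non-zero, because $|a_\fq(\ff)|\le 2\Norm(\fq)^{1/2}$ by \cite{Blasius}. As there are finitely many $\ff$, the prime $p$ is bounded.

By Lemma~\ref{lem:fixed}, only finitely many pairs $(x,d)$ occur in solutions with prime exponent. By the remarks after \eqref{eqn:gen}, there are only finitely many solutions altogether. This proves Theorems~\ref{thm:long} and~\ref{thm:finite}. \qed

\section{Proof of Theorem~\ref{thm:count}}\label{sec:count}

Let $k\ge 5$. We prove the theorem for equation \eqref{eqn:gen} with any odd $r\ge 3$, the constant $C$ then depending also on $r$. Fix generators $\varepsilon_1,\dots,\varepsilon_s$ of $\OO_S^*$.

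We first bound $n$ in terms of $d$, by the method of \cite{SPTS}. Write $h$ for the absolute logarithmic height. We need the following consequence of Matveev's theorem \cite{Matveev}. If $\alpha_1,\dots,\alpha_u\in M^*$, and $b_1,\dots,b_u$ are integers of absolute value at most $B$ with $\prod\alpha_i^{b_i}\ne1$, then
\begin{equation}\label{eqn:matveev}
\log\Bigl|\prod_i\alpha_i^{b_i}-1\Bigr|\ge-c(u,M)\log(2B)\prod_i\max(1,h(\alpha_i)).
\end{equation}

\begin{lem}\label{lem:logs}
Every solution satisfies $n\ll\log(2d)$.
\end{lem}
\begin{proof}
Since $2^n\le|z|^n\le r\,(r\max(|x|,d))^k$, we may suppose that $|x|>c_1d^2$ for a large constant $c_1$. Then $n\ll\log|x|$. The number $\alpha=(x-\theta_1d)/(x-\theta_2d)$ satisfies
\[
0<|\alpha-1|\le|x|^{-1/2}\qquad\text{and}\qquad h(\alpha)\ll\log|x|.
\]
By Lemma~\ref{lem:descent}, we have $\alpha=\varepsilon_1^{b_1}\cdots\varepsilon_s^{b_s}\xi^n$ with $0\le b_i<n$ and $\xi\in M^*$. It follows that
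\[
\max(1,h(\xi))\le \frac{h(\alpha)}{n}+O(1)\ll\frac{\log|x|}{n}.
\]
Now \eqref{eqn:matveev} gives $\log|x|\ll\log(2n)\,(\log|x|)/n$, so that $n\ll1$.
\end{proof}

Next we count the solutions with a given exponent. Yu, Yuan and Zhou \cite[Theorem 1.3]{YYZ} prove that a curve $\mathcal C$ of genus $g\ge2$ over a number field $M$, with Jacobian $J$, satisfies
\begin{equation}\label{eqn:YYZ}
\#\mathcal C(M)\le10^{13}g^8\Bigl(1+\frac{3\log g}{g}\Bigr)^{\rank J(M)}\le 10^{13}g^{\,8+3\rank J(M)/g}.
\end{equation}
So we need curves whose rank is $O(g)$. The descent used below is standard; see \cite{PoSc}.

\begin{lem}\label{lem:poly}
There is a constant $c_2$ such that, for every prime $p$, at most $p^{c_2}$ pairs $(x,d)$ occur in solutions with $n=p$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:fixed} we may suppose that $p\ge5$ and $p\nmid\Delta_0$. Put
\[
\lambda=\frac{(\theta_2-\theta_3)(x-\theta_1d)}{(\theta_2-\theta_1)(x-\theta_3d)},
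\qquad\text{so that}\qquad
1-\lambda=\frac{(\theta_3-\theta_1)(x-\theta_2d)}{(\theta_2-\theta_1)(x-\theta_3d)}.
\]
The value of $\lambda$ determines $(x,d)$. By Lemma~\ref{lem:descent}, $\lambda(1-\lambda)=\eta\xi^p$, where $\xi\in M^*$ and $\eta$ is one of at most $p^s$ representatives for $\OO_S^*/\OO_S^{*p}$. Then $(\xi,2\lambda-1)$ is an $M$-point on the curve
\[
\mathcal C_\eta\;:\;Y^2=1-4\eta X^p
\]
of genus $g=(p-1)/2$. In view of \eqref{eqn:YYZ}, it is enough to show that its Jacobian $J$ satisfies $\rank J(M)\ll p$.

Let $\zeta$ be a primitive $p$-th root of unity and $M'=M(\zeta)$. Let $S'$ be the set of primes of $M'$ lying above $S$ or above $p$; the curve has good reduction outside $S'$. The automorphism $X\mapsto\zeta X$ makes $\Z[\zeta]$ act on $J$ over $M'$. The isogeny $\pi=1-\zeta$ has degree $p$, and its kernel is generated by the rational class $[(0,1)-\infty]$. So $J[\pi]\cong\mu_p$ over $M'$, and the Kummer sequence embeds $J(M')/\pi J(M')$ in
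\[
\{\,a\in M'^*/M'^{*p}\;:\;p\mid\ord_\fL(a)\text{ for all }\fL\notin S'\,\}.
\]
The $\F_p$-dimension of this group is at most
\[
[M':\Q]+\#S'+\dim_{\F_p}\Cl(M')[p].
\]
The first two terms are $O(p)$. For the third, every ideal class contains an integral ideal of norm at most $|\disc M'|^{1/2}$, and the number of ideals of norm at most $B$ is at most $B^2(\sum_{a\ge1}a^{-2})^{[M':\Q]}$. Hence
\[
\#\Cl(M')\le 2^{[M':\Q]}\,|\disc M'|.
\]
As $\log|\disc M'|\ll p\log p$, the third term is also $O(p)$.

It follows that $V=J(M')\otimes\Q$ has dimension $O(p)$ over $\Q(\zeta)$. Since $p$ is unramified in $M$, we have $\Gal(M'/M)\cong\Gal(\Q(\zeta)/\Q)$, and this group acts semilinearly on $V$. By Galois descent, its space of invariants $J(M)\otimes\Q$ has $\Q$-dimension $\dim_{\Q(\zeta)}V\ll p$.
\end{proof}

By Lemma~\ref{lem:logs}, all solutions with $d\le D$ have $n\le c_3\log D$. By Lemma~\ref{lem:poly}, they involve at most $(c_3\log D)^{c_2+1}$ pairs $(x,d)$, and each pair occurs in at most $2c_3\log D$ solutions. Since $\log D\ge\log3>1$, the constants can be absorbed into the exponent. This proves Theorem~\ref{thm:count}. \qed

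\section{The case $k$ even: factorization over a CM field}

From now on $r=3$ and $k=2m\ge4$. Thus $f(X)=G(X^2)$, where
\[
G(T)=3T^m+2\sum_{j=1}^m\binom{k}{2j}T^{m-j}.
\]
Let $\theta$ be a root of $f$ and put $\tau=\theta^2$. By Lemma~\ref{lem:roots}, $K=\Q(\theta)$ is a CM field with maximal real subfield $L=\Q(\tau)$, and $\overline\theta=-\theta$. The polynomial $f$ is Eisenstein at $2$, with leading coefficient $3$ and constant term $2$. Hence
\[
2\OO_K=\fP^k\qquad\text{and}\qquad\theta\OO_K=\fP\fQ^{-1},
\]
where $\fP$ and $\fQ$ are primes of norms $2$ and $3$, both stable under conjugation.

Let $(x,d,z,p)$ be a solution with $d$ odd and $p$ prime, and write $\nu=\ord_2(k)$.

\begin{lem}\label{lem:local}
The integers $x$ and $p$ are odd, $3\nmid d$, and $z$ is positive and coprime to $6xd$. Moreover,
\[
z\equiv-1\pmod3\qquad\text{and}\qquad z\equiv1\pmod{2^{\nu+2}}.
\]
\end{lem}
\begin{proof}
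If $x$ is even then $z^p\equiv2\pmod4$, and if $3\mid d$ then $\ord_3(z^p)=1$. Both are impossible. So exactly one of $x-d$, $x$, $x+d$ is divisible by $3$, and $z^p\equiv2\pmod3$. Hence $p$ is odd, $z>0$ and $z\equiv-1\pmod 3$. Since $x\pm d$ are even and $k\ge\nu+2$, we have $z^p\equiv x^k\equiv1\pmod{2^{\nu+2}}$, which gives the second congruence. Finally, $z^p\equiv2d^k\pmod x$ and $z^p\equiv3x^k\pmod d$, so $z$ is coprime to $xd$.
\end{proof}

For the rest of this section, suppose that alternatives (i) and (ii) of Theorem~\ref{thm:even} both fail. Put
\[
\alpha=\frac{x-\theta d}{x+\theta d}.
\]

\begin{lem}\label{lem:beta}
We have $(x+\theta d)\fQ=\ga^p$, where $\ga$ is an integral ideal of norm $z$ that is coprime to $\overline\ga$. Furthermore, $\alpha=\beta^p$ for some $\beta\in K$ with $\beta\overline\beta=1$ and $\beta\OO_K=\overline\ga\,\ga^{-1}$.
\end{lem}
\begin{proof}
The ideal $(x+\theta d)\fQ$ is integral of norm $z^p$. Let $q\mid z$ be prime and put $t=x^2/d^2\in\Z_q^*$, so that $q^2\mid G(t)$. The discriminant of a polynomial $a_0+a_1T+\cdots$ lies in the ideal $(a_0,a_1^2)$. Applying this to $G(T+t)$, and using the failure of (ii), we find that $q\nmid G'(t)$. Hence $-x/d$ is a simple root of $f$ modulo $q$. By Hensel's lemma, exactly one prime of $K$ above $q$ divides $x+\theta d$, and it has degree one. Its exponent is therefore $p\ord_q(z)$. This gives the ideal $\ga$. A common prime factor of $\ga$ and $\overline\ga$ would divide both $z$ and $2x$, so there is none.

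Now $\alpha\OO_K=(\overline\ga\,\ga^{-1})^p$. The class of $\overline\ga\,\ga^{-1}$ lies in the kernel of the norm map $\Cl(K)\to\Cl(L)$. This map is surjective, so its kernel has order $h^-$, which is prime to $p$. Thus $\overline\ga\,\ga^{-1}=\gamma\OO_K$ for some $\gamma$, and $\alpha=u\gamma^p$ for a unit $u$. Then
\[
\alpha^2=\alpha/\overline\alpha=(u/\overline u)\,(\gamma/\overline\gamma)^p .
\]
Since $K$ is a CM field, $u/\overline u$ is a root of unity. Its order is a power of $2$, because $\fP$ has residue field $\F_2$. So $\alpha^2$, and hence $\alpha$, is a $p$-th power in $K$. If $\alpha=\beta^p$, then $\beta\overline\beta$ is a positive real $p$-th root of $1$, and so equals $1$.
\end{proof}

Put $e=(p-1)/2$ and define
\[
\Psi=\beta^{-e}\,\frac{\alpha-1}{\beta-1}=\sum_{j=-e}^{e}\beta^j\in L,
\qquad
W=z^e\,\Norm_{L/\Q}(\Psi).
\]
We shall show that $W$ is usually $\pm1$, and then contradict this $2$-adically or $3$-adically. We shall use the factorization
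\begin{equation}\label{eqn:alpha}
(1-\alpha)\OO_K=\frac{2\theta d}{x+\theta d}\,\OO_K=2d\,\fP\,\ga^{-p}.
\end{equation}

\begin{lem}\label{lem:W}
We have $\Psi\OO_K=\gb\,(\ga\overline\ga)^{-e}$, where $\gb$ is an integral ideal of norm $W^2$. Let $\fL$ be a prime dividing $\gb$, and let $\fl$ be the prime of $L$ below it. Then $\fl\mid d$, and either $\fl\mid p$ or $p\mid\Norm(\fl)-\chi(\fl)$. In particular, if (iii) fails then $W=\pm1$.
\end{lem}
\begin{proof}
At a prime dividing $\ga\overline\ga$, one of the terms $\beta^{\pm e}$ has smaller valuation than all the other terms of $\Psi$. At every other prime, $\beta$ is a unit. So $\gb$ is integral and coprime to $\ga\overline\ga$, and it has norm $W^2$.

Let $\fL\mid\gb$. Then $\alpha\equiv1\pmod\fL$, and so $\fL\mid2d$ by \eqref{eqn:alpha}. Since $\beta\equiv1\pmod\fP$, we have $\Psi\equiv p\not\equiv0\pmod\fP$. Thus $\fL\mid d$.

If $\beta\equiv1\pmod\fL$, then $\Psi\equiv p\pmod\fL$ and so $\fL\mid p$. Otherwise $\beta$ has order $p$ modulo $\fL$. If $\fl$ is split, this gives $p\mid\Norm(\fl)-1$. If $\fl$ is inert, then $\beta^{\Norm(\fl)+1}\equiv\beta\overline\beta=1$, so $p\mid\Norm(\fl)+1$. If $\fl$ is ramified, then $\beta^2\equiv\beta\overline\beta=1$, which is impossible as $p$ is odd.
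\end{proof}

\begin{lem}\label{lem:two}
We have $W\equiv(-1)^{em}\pmod4$. If $p\not\equiv7\pmod8$, then $W\ne\pm1$.
\end{lem}
\begin{proof}
The field $L$ has one prime above $2$, and the completion there has valuation ring $\OO=\Z_2[\tau]$. We first show that
\begin{equation}\label{eqn:trace}
\Tr(\tau\OO)\subseteq 2^\nu\Z_2 .
\end{equation}
Indeed, as power series in $T^{-1}$,
\[
\sum_{j\ge1}\Tr(\tau^j)\,T^{-j}=\frac{TG'(T)-mG(T)}{G(T)}
=-\frac{k}{G(T)}\sum_{j=1}^m\binom{k-1}{2j-1}T^{m-j},
\]
and $T^{-m}G(T)$ is a unit in $\Z_2[[T^{-1}]]$.

Let $w=\beta+\beta^{-1}-2=(\beta-1)^2/\beta$. As $\Psi$ is a unit at $\fP$, the numbers $\beta-1$ and $\alpha-1$ have the same valuation there. So $w\in4\tau\OO$ by \eqref{eqn:alpha}. The classical expansion of $\sin p\phi/\sin\phi$ in powers of $-4\sin^2\phi$ gives
\begin{equation}\label{eqn:cheb}
\Psi=\sum_{j=0}^e\frac{p}{2j+1}\binom{e+j}{2j}w^j .
\end{equation}
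Put $\mu=\ord_2(p^2-1)\ge3$. For $j\ge1$, the numerator $(e+j)\cdots(e-j+1)$ of the binomial coefficient is divisible by $e(e+1)=(p^2-1)/4$, while $\ord_2((2j)!)\le2j-1$. Therefore
\[
\Psi/p\in1+2^{\mu-1}\tau\OO .
\]
Together with Lemma~\ref{lem:local}, this shows that $W\equiv p^m\equiv(-1)^{em}\pmod4$.

Suppose now that $W=\pm1$ and $p\not\equiv7\pmod8$. Taking $2$-adic logarithms gives
\begin{equation}\label{eqn:log}
m\log p+e\log z+\Tr\log(\Psi/p)=0 .
\end{equation}
Since $\ord_2(\log p)=\mu-1$, the first term has valuation exactly $\mu+\nu-2$. Next, $\ord_2(p+1)\le2$, so $\ord_2(e)\ge\mu-3$. By Lemma~\ref{lem:local}, the second term has valuation at least $\mu+\nu-1$. Finally $\log(\Psi/p)\in2^{\mu-1}\tau\OO$, so by \eqref{eqn:trace} the third term also has valuation at least $\mu+\nu-1$. This contradicts \eqref{eqn:log}.
\end{proof}

\begin{lem}\label{lem:three}
If $k$ is a sum of two powers of $3$, then $W\equiv(-1)^{e(m+1)}\pmod3$.
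\end{lem}
\begin{proof}
Let $k=3^a+3^b$. Modulo $3$ we have
\[
f(X)\equiv\sum_{c\in\F_3}(X^{3^a}+c)(X^{3^b}+c)\equiv2 .
\]
So the reciprocal polynomial of $f$ is Eisenstein at $3$, and $3\OO_K=\fQ^k$. Since $3\nmid d$ and $\ord_\fQ(\theta)=-1$, we have $\alpha\equiv-1\pmod\fQ$. The residue field is $\F_3$, so $\beta\equiv-1$ and $\Psi\equiv(-1)^e\pmod\fQ$. As $3$ is totally ramified in $L$, it follows that $\Norm_{L/\Q}(\Psi)\equiv(-1)^{em}\pmod3$. It remains to recall that $z\equiv-1\pmod3$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:even} and~\ref{thm:six}}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Suppose that (i), (ii) and (iii) fail. Then $W=\pm1$ by Lemma~\ref{lem:W}. Lemma~\ref{lem:two} now shows that $p\equiv7\pmod8$ and $W=(-1)^{em}$. In particular $e$ is odd. If $k$ were a sum of two powers of $3$, Lemma~\ref{lem:three} would give $W=-(-1)^{em}$. Hence (iv) holds.
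\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
We may replace $n$ by any prime $p\mid n$. Sixth powers are $0$ or $1$ modulo $7$, so $z^p\equiv2$ or $3\pmod7$. Neither residue is a cube, so with Lemma~\ref{lem:local} we have $p\ge5$. Here
\[
G=3T^3+30T^2+30T+2,\qquad\disc(G)=2^2\cdot3^3\cdot3391,
\]
and $z$ is coprime to $6$, so (ii) fails. By \cite[proof of Lemma 7.1]{BPS}, the class group of $K$ is $(\Z/2\Z)^3\times\Z/36\Z$, so (i) fails. Since $6=3+3$, so does (iv). Therefore (iii) holds. As $L$ is a cubic field, there is a prime $q\mid d$ such that $p$ divides one of $q$, $q\pm1$, $q^2\pm1$ and $q^3\pm1$. Hence $p\le q^2+q+1$. In particular $d\ne1$.

Now let $d=5^b$ with $b\ge1$. We have $G\equiv3(T-1)(T^2+T+1)\pmod5$. So $5$ is unramified in $L$, and the primes above it have norms $5$ and $25$. Both split in $K$, since $\tau$ reduces to a cube root of unity, which is a square in the residue field. The corresponding values of $\Norm(\fl)-\chi(\fl)$ are $4$ and $24$, so (iii) forces $p=5$.

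Let $\fL$ be a prime of $K$ above $5$. By \eqref{eqn:alpha} we have $\beta^5=\alpha\equiv1\pmod\fL$, so $\beta\equiv1\pmod\fL$ and $\ord_\fL(w)\ge2$. By \eqref{eqn:cheb}, $\Psi=5+5w+w^2$, which has valuation $1$ at $\fL$. Lemma~\ref{lem:W} then gives $\gb=5\OO_K$ and $W=\pm125$. But $e=2$, so Lemmata~\ref{lem:two} and~\ref{lem:three} give $W\equiv1\pmod{12}$. This is a contradiction.
\end{proof}

\section{The remaining values of $k$}

It is natural to ask whether Theorem~\ref{thm:finite} holds for all $k\ge5$. Our proof needs a fixed prime which divides $z$ and is removed by level lowering. For even $k$ no prime is forced to divide $z$. For odd multiples of $3$ we still have $3\mid z$, but the roots of $f$ modulo $3$ are no longer simple. The argument of Lemma~\ref{lem:q} then breaks down, and the primes above $3$ may stay in the level.

The general case would follow from a height bound for rational points on smooth plane curves of degree $k$ that is linear in the logarithmic height of the curve. To see this, write $|z|^n=Av^k$ with $A$ free of $k$-th powers, so that $A\le|z|^{k-1}$. The point $(x/v,d/v)$ lies on the smooth curve $F(U,V)=\pm A$. Such a bound would give $\log\max(|x|,d)\ll\log|z|$, whence $n\ll1$, and Lemma~\ref{lem:fixed} would finish the proof. A bound of this kind is taken as a hypothesis in the recent preprint \cite{cuboid}, which mentions a report of a machine-checked proof. We have not examined that proof, and nothing in this paper depends on it.

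\end{document}
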